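\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,enumerate,cite,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\PM}{pm}

\begin{document}

\onehalfspacing

\title{\Large Short proofs concerning uniquely restricted maximum matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching is uniquely restricted if it is determined by the set of vertices that it covers.
Penso, Rautenbach, and Souza characterized the graphs that have a uniquely restricted maximum matching
as well as the graphs that have only such maximum matchings,
and they showed that both classes can be recognized in polynomial time.
We give short proofs of these results.
The bipartite arguments come down to deleting the neighbor of a leaf,
and both characterizations for general graphs are read off from one count of perfect matchings.
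\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, and a {\it leaf} is a vertex of degree $1$.
A matching {\it covers} the ends of its edges.
It is {\it maximum} if no matching has more edges,
{\it perfect} if it covers all vertices,
and {\it near-perfect} if it covers all vertices but one.
We write $\PM(G)$ for the number of perfect matchings of a graph $G$,
which is $1$ if $G$ has no vertices.
If $\PM(G-u)\geq 1$ for all vertices $u$, then $G$ is {\it factor-critical}.
Symmetric difference is denoted by $\Delta$.

A matching $M$ is {\it uniquely restricted} if no other matching covers precisely the same vertices,
and a cycle is {\it $M$-alternating} if its edges lie alternately in and outside of $M$.
Two matchings cover the same vertices exactly if they differ by a disjoint union of alternating cycles.
Hence, $M$ is uniquely restricted if and only if there is no $M$-alternating cycle \cite{ghl}.
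In particular, a subset of a uniquely restricted matching is uniquely restricted in every subgraph that contains it.

Golumbic, Hirst, and Lewenstein \cite{ghl} asked which graphs have a uniquely restricted maximum matching.
Levit and Mandrescu \cite{lm} asked how to decide whether all maximum matchings are uniquely restricted,
and they treated unicyclic bipartite graphs in \cite{lm2}.
A criterion for bipartite graphs was proposed by Zhu \cite{z}.
Penso, Rautenbach, and Souza \cite{prs} settled both questions for all graphs.
We reprove their three characterizations (Theorems \ref{thm:some}, \ref{thm:bip}, and \ref{thm:every} below)
and their two recognition results (Corollaries \ref{cor:some} and \ref{cor:every}).

The main simplification concerns Theorem \ref{thm:bip}.
Its proof in \cite{prs} takes four lemmas,
which follow an auxiliary digraph through changes of the matching
and include a case analysis for an extremal pair of a cycle and a matching.
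Here, one direction follows from a short induction (Lemma \ref{lem:forest}),
and the other from taking a symmetric difference.
The observation about leaves behind this induction
also replaces the maximum independent sets and accessibility orderings of \cite{prs}.
As in \cite{prs}, we handle general graphs by the Gallai-Edmonds Structure Theorem,
but one identity now yields both directions of both characterizations.
Apart from this theorem, which is needed to make sense of the statements,
and the polynomial time algorithms for maximum matchings, our proofs are self-contained.

\section{Some maximum matching is uniquely restricted}\label{sec:some}

Our first lemma is well known; see \cite{c,lm3} and the proof of Lemma 2 in \cite{prs}.

\begin{lemma}\label{lem:leaf}
Let $F$ be a bipartite graph with partite sets $X\not=\emptyset$ and $Y$.

If a uniquely restricted matching $M$ covers $X$, then it covers a leaf of $F$ that lies in $Y$.
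\end{lemma}
{\it Proof:} Otherwise, from every covered vertex in $Y$, we can follow an edge outside of $M$ to $X$,
and then an edge of $M$ to a covered vertex in $Y$.
Continuing until a vertex repeats, we find an $M$-alternating cycle. $\Box$

\bigskip

\noindent This leads to a leaf removal procedure in the manner of Karp and Sipser \cite{ks},
as used for unique perfect matchings in \cite{lm3}.
The greedy algorithm of \cite{prs} performs essentially the same steps.

\begin{corollary}\label{cor:greedy}
Given a bipartite graph $F$ with partite sets $X$ and $Y$, and a set $E$ of its edges,
one can decide in polynomial time whether some uniquely restricted matching $M\subseteq E$ covers $X$.
\end{corollary}
{\it Proof:} If $X$ is empty, then the answer is yes.
Otherwise, by Lemma \ref{lem:leaf}, the answer is no unless $E$ contains an edge $xy$ such that $y\in Y$ is a leaf.
Take any such edge, delete $x$ and $y$, and repeat.
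The deletion does not change the answer.
Indeed, a solution for $F$ loses only its edge at $x$, since $y$ has no other neighbor.
Conversely, adding $xy$ to a solution for $F-\{x,y\}$ creates no alternating cycle, since $xy$ lies on no cycle. $\Box$

\bigskip

\noindent For a graph $G$, let $D(G)$ consist of the vertices that are missed by at least one maximum matching,
let $A(G)$ consist of their neighbors outside of $D(G)$,
and let $C(G)$ consist of all remaining vertices.
These sets can be computed in polynomial time \cite{lp}.
Let $\mathcal{H}$ be the set of components of $G[D(G)]$.
Let $G_B$ be the bipartite graph with partite sets $A(G)$ and $\mathcal{H}$
in which $aH$ is an edge whenever $a$ has a neighbor in $H$.

\begin{theorem}[Gallai-Edmonds Structure Theorem \cite{lp}]\label{thm:ge}
For every graph $G$, all members of $\mathcal{H}$ are factor-critical.
Furthermore, a matching in $G$ is maximum exactly if it consists of
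a perfect matching of $G[C(G)]$,
a near-perfect matching of each member of $\mathcal{H}$,
and edges that match all vertices of $A(G)$ into distinct members of $\mathcal{H}$.
\end{theorem}
In particular, the maximum matchings of $G_B$ are its matchings that cover $A(G)$.

Let $E$ be the set of edges $aH$ of $G_B$ for which $a$ has exactly one neighbor $h$ in $H$, and $\PM(H-h)=1$.
For every edge $aH$ of $G_B$, the graph $H+a=G[V(H)\cup\{a\}]$ satisfies
$$\PM(H+a)=\sum_{h\in N_G(a)\cap V(H)}\PM(H-h).$$
All terms are positive, so $\PM(H+a)\geq 1$, with equality if and only if $aH\in E$.

A {\it frame} is a pair $(N,U)$, where $N$ is a maximum matching of $G_B$,
and $U$ consists of one vertex $u_H$ from each $H\in\mathcal{H}$ that $N$ does not cover.
A frame partitions $V(G)\setminus U$ into the vertex sets of the graphs
$$G[C(G)],\qquad H+a\ \mbox{ for }aH\in N,\qquad\mbox{and}\qquad H-u_H\ \mbox{ for }u_H\in U,$$
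each of which has a perfect matching.
Choosing one in each of them gives a matching {\it with frame $(N,U)$}.
By Theorem \ref{thm:ge}, the matchings obtained in this way are exactly the maximum matchings of $G$.
Note that a maximum matching determines its frame, and that every frame occurs.

Counting matchings along the Gallai-Edmonds decomposition is a familiar device; see, for instance, \cite{wzl}.
Here it shows that being uniquely restricted depends only on the frame.

\begin{lemma}\label{lem:frame}
A maximum matching of $G$ with frame $(N,U)$ is uniquely restricted if and only if
\begin{enumerate}[(a)]
\item $\PM(G[C(G)])=1$,
\item $N$ is uniquely restricted in $G_B$ and $N\subseteq E$, and
\item $\PM(H-u_H)=1$ for every $u_H\in U$.
\end{enumerate}
\end{lemma}
{\it Proof:} The matching is uniquely restricted exactly if $\PM(G-U)=1$.
The perfect matchings of $G-U$ are the maximum matchings of $G$ with a frame $(N',U)$,
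where $N'$ ranges over the matchings of $G_B$ that cover the same vertices as $N$.
Therefore,
$$\PM(G-U)=\PM(G[C(G)])\cdot\left(\sum_{N'}\,\prod_{aH\in N'}\PM(H+a)\right)\cdot\prod_{u_H\in U}\PM(H-u_H).$$
Every value of $\PM$ on the right is a positive integer.
Hence, the three factors equal $1$ exactly if (a), (b), and (c) hold, respectively. $\Box$

\begin{theorem}[Theorem 6 in \cite{prs}]\label{thm:some}
A graph $G$ has a uniquely restricted maximum matching if and only if
\begin{enumerate}[(i)]
\item each component of $G[C(G)]$ has exactly one perfect matching,
\item some maximum matching of $G_B$ is uniquely restricted and contained in $E$, and
\item each $H\in\mathcal{H}$ contains a vertex $h$ with $\PM(H-h)=1$.
\end{enumerate}
\end{theorem}
{\it Proof:} By Lemma \ref{lem:frame}, the question is whether some frame satisfies (a), (b), and (c).
Condition (i) is (a), and (ii) says that some $N$ satisfies (b).
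Every $H$ covered by such an $N$ contains a vertex as in (iii) by the definition of $E$.
Thus, (iii) says precisely that $U$ can be chosen to satisfy (c). $\Box$

\begin{corollary}[Corollary 7 in \cite{prs}]\label{cor:some}
One can decide in polynomial time whether a given graph has a uniquely restricted maximum matching.
\end{corollary}
{\it Proof:} To test whether a graph $K$ satisfies $\PM(K)=1$,
find a perfect matching, if there is one, and check that $\PM(K-e)=0$ for each of its edges $e$.
This settles (i) and (iii).
For (ii), apply Corollary \ref{cor:greedy} to $G_B$ with $X=A(G)$. $\Box$

\section{Every maximum matching is uniquely restricted}\label{sec:every}

We begin with bipartite graphs, where the main difficulty lies.

\subsection{Bipartite graphs}\label{sec:bip}

Let $G$ be bipartite with partite sets $A$ and $B$, and let $M$ be a maximum matching of $G$.
Orient the edges in $M$ from $B$ to $A$ and all other edges from $A$ to $B$.
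The directed cycles of the resulting digraph $D(M)$ are the $M$-alternating cycles.
Let $V^+$ be the set of vertices that can be reached in $D(M)$ from an uncovered vertex in $A$,
and let $V^-$ be the set of vertices from which an uncovered vertex in $B$ can be reached;
paths of length $0$ are allowed.
These two sets are disjoint, because $M$ has no augmenting path.

\begin{theorem}[Theorem 10 in \cite{prs}]\label{thm:bip}
All maximum matchings of the bipartite graph $G$ are uniquely restricted
if and only if $D(M)$ is acyclic, and $G[V^+]$ and $G[V^-]$ are forests.
\end{theorem}
The forests come from the following lemma.

\begin{lemma}\label{lem:forest}
Let $F$ be a bipartite graph with partite sets $X$ and $Y$
such that some matching covers $X$, and all vertices in $X$ have degree at least $2$.

If every matching that covers $X$ is uniquely restricted, then $F$ is a forest.
\end{lemma}
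{\it Proof:} We use induction on $|X|$, the case $X=\emptyset$ being trivial.
By Lemma \ref{lem:leaf}, some $x\in X$ is adjacent to a leaf $y$.
Every matching of $F-x$ that covers $X\setminus\{x\}$ can be extended by $xy$, and so is uniquely restricted.
Such a matching exists, and the degrees in $X\setminus\{x\}$ are unchanged.
By induction, $F-x$ is a forest.

Suppose that $F$ has a cycle. It passes through $x$, so we may write it as $x\,y_0\,x_1\,y_1\ldots x_k\,y_k\,x$.
Root every tree of $F-x$ at a vertex in $Y$, taking $y_0$ as one of the roots.
Then $y_i$ is a child of $x_i$ for $1\leq i\leq k$,
and every vertex in $X\setminus\{x\}$ has a child, since its degree is at least $2$.
Match $x$ to the root $y_0$, each $x_i$ to $y_i$, and every other vertex in $X$ to any of its children.
This is a matching that covers $X$ and for which the cycle is alternating, a contradiction. $\Box$

\bigskip

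\noindent {\it Proof of Theorem \ref{thm:bip}:}
First, let all maximum matchings be uniquely restricted. In particular, $D(M)$ is acyclic.
Let $F=G[V^+]$ and $X=V^+\cap B$.
Since $V^+\cap V^-=\emptyset$, every vertex in $X$ is covered by $M$.
Hence, it has both an out-neighbor and an in-neighbor in $V^+$, and its degree in $F$ is at least $2$.
A covered vertex in $A$ can be entered only along its edge in $M$,
so no edge of $M$ has exactly one end in $V^+$.
Thus, $M\cap E(F)$ covers $X$,
and replacing it within $M$ by any matching of $F$ that covers $X$ yields a maximum matching of $G$.
All matchings of $F$ that cover $X$ are therefore uniquely restricted, and $F$ is a forest by Lemma \ref{lem:forest}.
Exchanging $A$ and $B$ shows that $G[V^-]$ is a forest.

Conversely, let $D(M)$ be acyclic, and let the disjoint union $T$ of $G[V^+]$ and $G[V^-]$ be a forest.
For every maximum matching $M'$, the set $M\Delta M'$ consists of alternating paths,
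because there is no $M$-alternating cycle.
As both matchings are maximum, each of these paths has even length, and so has an end that is not covered by $M$.
The path lies in $G[V^+]$ if this end is in $A$, and in $G[V^-]$ if it is in $B$.
Hence, $M\Delta M'\subseteq E(T)$.
Now, if a matching $M''$ covers the same vertices as $M'$, then it is maximum too, and
$$M'\Delta M''=(M\Delta M')\Delta(M\Delta M'')$$
is a union of cycles in the forest $T$. Thus, $M''=M'$. $\Box$

\subsection{General graphs}\label{sec:general}

We return to the notation of Section \ref{sec:some}.

\begin{theorem}[Theorem 15 in \cite{prs}]\label{thm:every}
All maximum matchings of a graph $G$ are uniquely restricted if and only if
\begin{enumerate}[(i)]
\item each component of $G[C(G)]$ has exactly one perfect matching,
\item all near-perfect matchings of each $H\in\mathcal{H}$ are uniquely restricted,
\item all maximum matchings of $G_B$ are uniquely restricted, and
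\item $a$ has exactly one neighbor in $H$ whenever $aH$ lies in a maximum matching of $G_B$.
\end{enumerate}
\end{theorem}
{\it Proof:} By Lemma \ref{lem:frame}, the question is whether all frames satisfy (a), (b), and (c).
Condition (i) is (a).
Condition (ii) says that $\PM(H-h)=1$ for all $H\in\mathcal{H}$ and $h\in V(H)$.
By the definition of $D(G)$, every such $h$ lies in $U$ for some frame $(N,U)$,
so (ii) is equivalent to (c) for all frames.
Given (ii), an edge $aH$ lies in $E$ if and only if $a$ has exactly one neighbor in $H$,
so (iii) and (iv) together are equivalent to (b) for all frames. $\Box$

\begin{corollary}[Corollary 16 in \cite{prs}]\label{cor:every}
One can decide in polynomial time whether all maximum matchings of a given graph are uniquely restricted.
\end{corollary}
{\it Proof:} Conditions (i) and (ii) are checked by the test for $\PM(K)=1$ from Corollary \ref{cor:some}.
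For the other two, let $aH$ be any edge of $G_B$.
Some frame $(N,U)$ has a vertex of $H$ in $U$, and then $N$ covers $a$ but not $H$.
Hence, $a$ has degree at least $2$ in $G_B$,
and replacing the edge of $N$ at $a$ by $aH$ gives a maximum matching that contains $aH$.
Since every vertex in $A(G)$ lies on an edge of $G_B$, Lemma \ref{lem:forest} applies with $X=A(G)$.
Thus, (iii) just says that $G_B$ is a forest,
and (iv) just says that no vertex in $A(G)$ has two neighbors in the same member of $\mathcal{H}$.
Both are easily checked. $\Box$

\end{document}
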